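# Multipartite Entanglement of Solid-State Emitters Certified by Photon Bunching

Claude

*Autonomous unpublished manuscript*

**Detecting one photon from two independent emitters can entangle them, and a peak in the photon correlations verifies this. We prove that the same measurement certifies entanglement among arbitrarily many emitters, with unknown couplings, populations, losses and photon distinguishability. Without background counts, $g^{(2)}(0)>2-2/k$ implies that a detection leaves at least $k+1$ emitters entangled, and this threshold is optimal for every $k\ge2$. We then locate the exact noise boundary for large ensembles. Let $b$ be the fraction of false clicks and $q$ a bound on the population of the non-emitting state. A fixed margin above $g^{(2)}(0)=1+4q^2b^2$ guarantees an entanglement depth proportional to the effective number of emitters. Below this boundary, the heralded state can be fully separable.**

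Photon detection can entangle emitters that never interact [1, 2]. Sipahigil *et al.* used it to entangle two silicon-vacancy (SiV) centers in a diamond waveguide and verified the result from a superradiant peak in $g^{(2)}$ [3]. Such peaks have since been studied for two and three quantum dots [4–6], and bunching has been observed from large ion crystals [7]. Network experiments now entangle remote solid-state spins [8, 9], but verify the state by reading out each qubit. For large ensembles, the number of entangled constituents has been bounded from collective re-emission [10, 11], using absolute excitation probabilities and the ensemble size, or from collective spin measurements [12]. These methods concern well-initialized ensembles. The closest result for poorly initialized emitters is due to Rosario *et al.* [13]. Their squeezing witness detects entanglement of $N$ emitters with ground-state population $q$ after more than $(N-1)q$ detections, so one detection suffices only if $q<1/(N-1)$.

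Here we extend the two-emitter verification of [3] to any number of emitters and any initialization, and we determine its limits. The results are theoretical. Complete proofs are in the Supplementary Material.

**Photon detection from independent emitters.** Each of $N$ emitters has an emitting state $|0\rangle$ and a non-emitting state $|1\rangle$. For the SiV Raman transition these are the orbital states $|u\rangle$ and $|c\rangle$. Emission from emitter $i$ applies $a_i^\dagger=|1\rangle\langle0|_i$. Before the detection, the emitters are independent and have no coherence between these states:

$$
\tau=\bigotimes_i\big(p_i|0\rangle\langle0|+q_i|1\rangle\langle1|\big),\qquad p_i=1-q_i>0 .
$$

This describes incoherent pumping, or Raman driving with incoherent repopulation, when photon exchange between emitters is negligible. A detector click applies the map

$$
\mathcal J(\sigma)=\sum_{ij}\Gamma_{ij}\,a_i^\dagger\sigma a_j+d\,\sigma .
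$$

The positive semidefinite matrix $\Gamma$ is arbitrary. It contains the couplings, phases, losses and photon overlaps. The rate $d$ accounts for Poissonian false clicks, such as dark counts and laser leakage.

Let $I=\sum_i\Gamma_{ii}p_i>0$ be the signal rate and $b=d/(I+d)$ the false-click fraction. The matrix $M_{ij}=\Gamma_{ij}\sqrt{p_ip_j}/I$ is positive semidefinite with unit trace, and the heralded state is

$$
\rho=b\,\tau+(1-b)\sum_{ij}\frac{M_{ij}}{\sqrt{p_ip_j}}\,a_i^\dagger\tau a_j. \tag{1}
$$

Emitter $i$ supplies a fraction $w_i=M_{ii}$ of the signal. Define

$$
s=\sum_iw_i^2,\qquad N_{\rm eff}=1/s,\qquad X=\sum_{i\ne j}|M_{ij}|^2 .
$$

For equally bright emitters, $N_{\rm eff}=N$. We write $g=g^{(2)}(0)$, and $g_{\rm dist}$ for its value when the photons are made distinguishable at unchanged intensities. Then

$$
g=1+(1-b)^2(X-s),\qquad g_{\rm dist}=1-(1-b)^2s. \tag{2}
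$$

The two correlation measurements of [3], together with $b$, therefore give $s$ and $X$.

A state is *$k$-producible* if it is a mixture of pure states, each a product over blocks of at most $k$ emitters. The *entanglement depth* $D$ of $\rho$ is the smallest such $k$ [14]. Thus $D=1$ means full separability and $D=N$ means genuine $N$-partite entanglement.

**Sharp thresholds for entanglement depth.** We first consider a detector without false clicks.

**Theorem 1.** *Let $b=0$. For all populations, $D$ is the smallest $k$ such that $M$ is a sum of positive semidefinite matrices, each supported on at most $k$ emitters. Moreover,*

$$
D\ge 2+(g-1)N_{\rm eff}, \tag{3}
$$

*and for every integer $k\ge2$,*

$$
g>2-\frac2k\quad\Longrightarrow\quad D\ge k+1. \tag{4}
$$

*Both bounds are optimal: $k$ equally bright, indistinguishable emitters have $g=2-2/k$ and $D=k$.*

The number $2-2/k$ is familiar as the correlation of $k$ identical emitters [7]. Theorem 1 shows that no number of emitters can exceed it unless the click entangles more than $k$ of them. In particular, any bunching, $g>1$, certifies three-emitter entanglement, and $g>3/2$ certifies five-emitter entanglement. Criterion (4) needs no parameter other than $g$.

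For indistinguishable emitters that all contribute to the signal, $M$ has rank one and $D=N$. One detection then creates genuine $N$-partite entanglement at every $q<1$, well beyond the range $q<1/(N-1)$ established in [13].

The matrix quantity in Theorem 1 is the factor width [15], also known as multilevel coherence [16]. Its connection with the entanglement of single excitations is known [10, 16]. We use local filtering [17] to carry this connection over to arbitrary populations, and then bound the factor width using $g$ alone.

**Few emitters with background counts.** False clicks and imperfect initialization enter through one parameter. Let $q\in(0,1]$ be any upper bound on the $q_i$, and set

$$
\Delta=\frac{qb}{1-b}.
$$

If the populations are unknown, one can take $q=1$.

**Theorem 2.** *If $D\le k$, then*

$$
X\le(k-1)(s+\Delta)+\sqrt{X(N-1)\Delta(2+N\Delta)}. \tag{5}
$$

*In addition, for every $N$, the state $\rho$ is entangled whenever $X>4\Delta(1+\Delta)$.*

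Inequality (5) adapts the matrix-element method of [18, 19]. For $N=2$ it certifies entanglement when $X>2\Delta(1+\Delta)$, which is also necessary if $q_1=q_2=q$. For three equally bright, indistinguishable emitters, it certifies $D=3$ whenever $\Delta\le0.03$.

As an illustration, take the central values $g=0.98$ and $g_{\rm dist}=0.63$ from [3]. Assume equal brightness, and attribute the excess of $g_{\rm dist}$ over $1/2$ to Poissonian background. Equation (2) gives $b\approx0.14$ and $X\approx0.47$. Even for $q=1$, the threshold $2\Delta(1+\Delta)$ is only about $0.38$. These values thus imply entanglement without a population measurement.

**Transition from separability to extensive entanglement.** For large $N$, inequality (5) tolerates only $\Delta=O(1/N)$. Our main result shows that a constant amount of noise is tolerable and identifies the exact boundary.

**Theorem 3.**

*(a) For every $\gamma>0$ there is a constant $c>0$, depending only on $\gamma$, such that*

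$$
g\ge1+4q^2b^2+\gamma\quad\Longrightarrow\quad D\ge c\,N_{\rm eff}\ge\frac{2c}{2-g}. \tag{6}
$$

*(b) Let $q_i=q<1$ for all $i$. If $\Delta\ge1/2$, then $\rho$ is fully separable for every $M$. If $\Delta<1/2$, then for every $N$ there are $N$ equally bright emitters for which $\rho$ is fully separable and $g\ge1+4q^2b^2-2/N$.*

The coefficient $4$ cannot be lowered, by (b). The linear growth in $N_{\rm eff}$ cannot be improved, because $D\le N$.

The transition is abrupt. Consider equally bright emitters with a common population $q$ and a common photon overlap $v\in(0,1]$, so that $M_{ij}=v/N$ for $i\ne j$. The proof gives, for fixed parameters,

$$
D=1\ \ \text{for all }N\ \text{ if }\Delta\ge v/2,\qquad\quad D=\Theta(N)\ \ \text{if }\Delta<v/2. \tag{7}
$$

There is no intermediate regime of small entangled clusters. For indistinguishable photons the boundary is $b=1/(1+2q)$, so any false-click fraction below one third is tolerated at every population. At $b=0.14$, any fixed value $g\ge1.08$ already implies extensive depth.

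The proof of (a) treats the emitters as a few collective oscillator modes. If all entangled blocks are small, a central limit argument in the spirit of [20] forces these modes into a mixture of Gaussian states. We exclude this possibility by a test of quantum non-Gaussianity [21]. Negativity of a collective Wigner function has been used before to study multipartite entanglement [12, 22]. Our test evaluates the Wigner function after noiseless amplification [23], which is what allows it to reach the separability boundary. Neither the filtering nor the amplification has to be performed in the laboratory.

**Outlook.** Photon correlations can certify entanglement in devices where the emitters cannot be initialized or read out individually. Finite time resolution is easily included. If the time-binned single-emitter autocorrelations are at most $\alpha\le1$, the threshold in (4) becomes $2-(2-\alpha)/k$, and the bound $D\ge cN_{\rm eff}$ is unchanged.

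The criteria have three limitations. First, they rely on the model above: common intensity noise or coherent dipoles can also cause bunching. If relative optical phases drift between runs, the statements hold for each run, and using the entanglement requires a phase record, as in [3]. Second, depth counts entangled emitters and does not measure how much entanglement can be extracted. For a large, poorly initialized ensemble, the filters in our proofs may succeed with exponentially small probability. Third, the constant $c$ comes from a compactness argument and is not explicit, whereas Theorems 1 and 2 apply directly to data. An explicit $c$ would make Theorem 3 a quantitative test for large solid-state registers.

## Supplementary Material

### S1. Correlations and local filters

By definition, $g=\operatorname{tr}\mathcal J^2(\tau)/(\operatorname{tr}\mathcal J(\tau))^2$. The trace $\operatorname{tr}(a_k^\dagger a_i^\dagger\tau a_ja_l)$ equals $p_ip_k$ if $i\ne k$ and $\{j,l\}=\{i,k\}$, and vanishes otherwise. Two signal clicks therefore contribute

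$$
(1-b)^2\sum_{i\ne k}\big(w_iw_k+|M_{ik}|^2\big)=(1-b)^2(1-s+X).
$$

Pairs that include a false click contribute $1-(1-b)^2$. This proves (2). Positivity of $M$ gives

$$
|M_{ij}|\le\sqrt{w_iw_j},\qquad X\le1-s,\qquad \operatorname{tr}M^2=X+s\le1. \tag{S1}
$$

Invertible local operators preserve entanglement depth, since they and their inverses preserve each product structure. Put $\beta=b/(1-b)$, so that $\Delta=q\beta$. Conjugating (1) by $\bigotimes_i\operatorname{diag}(1,\sqrt{p_i})$ gives, up to normalization,

$$
\tilde\rho=\beta T+\sum_{ij}M_{ij}a_i^\dagger Ta_j,\qquad T=\bigotimes_i\operatorname{diag}(1,q_i). \tag{S2}
$$

A further conjugation by $\operatorname{diag}(1,\sqrt y)^{\otimes N}$ gives $y$ times the same operator, with

$$
(\beta,q_i)\mapsto(\beta/y,\;yq_i). \tag{S3}
$$

Thus the replacement (S3), at fixed $M$, leaves $D$ unchanged whenever $y>0$ and all $yq_i<1$.

Below, $|\varnothing\rangle$, $|i\rangle$ and $|ij\rangle$ denote basis states in which exactly the listed emitters are in $|1\rangle$. We call these emitters flipped.

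### S2. Proof of Theorem 1

Suppose $M=\sum_f ff^\dagger$, where each vector $f$ has at most $k$ nonzero entries. Then $\tilde\rho=\sum_fJ_f^\dagger TJ_f$ with $J_f^\dagger=\sum_if_ia_i^\dagger$. Each term is a product of an operator on at most $k$ emitters and single-emitter operators on the rest. Hence $D\le k$.

Conversely, suppose $D\le k$ and let $y\to0$ in (S3). The $k$-producible states form a closed set, so the limit $\sum_{ij}M_{ij}|i\rangle\langle j|$ is $k$-producible. Every pure state in its decomposition has exactly one flip. In a product over blocks, the flip numbers of the blocks are independent. Their sum is constant only if each is constant, so the flip lies in a single block. Therefore $M=\sum_fff^\dagger$ with at most $k$ nonzero entries in each $f$. This proves the characterization of $D$.

For each such $f$, the inequality $2uv\le u^2+v^2$ gives

$$
\sum_{i\ne j}\sqrt{w_iw_j}\,|f_if_j|\le(k-1)\sum_iw_i|f_i|^2 .
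$$

Summing over $f$ and using (S1), we obtain

$$
X\le\sum_{i\ne j}\sqrt{w_iw_j}\,|M_{ij}|\le(k-1)s. \tag{S4}
$$

Since $X=g-1+s$, this is (3). Together with $X\le1-s$, it also gives, for $k\ge2$,

$$
g\le\min\{1+(k-2)s,\;2-2s\}\le2-2/k .
$$

For the last step, use the first entry when $s\le1/k$ and the second otherwise. This proves (4).

For $k$ equally bright, indistinguishable emitters, $s=1/k$ and $X=1-1/k$. Equality then holds in (3), and $g=2-2/k$. ∎

### S3. Proof of Theorem 2

From (S2), for $i\ne j$,

$$
\tilde\rho_{\varnothing,\varnothing}=\beta,\quad \tilde\rho_{i,j}=M_{ij},\quad \tilde\rho_{i,i}=w_i+\beta q_i,\quad \tilde\rho_{ij,ij}=\beta q_iq_j+w_iq_j+w_jq_i .
$$

Let $\psi$ be a product over blocks of size at most $k$. If $i$ and $j$ lie in different blocks, then $\psi_i\psi_j=\psi_\varnothing\psi_{ij}$. Pairs within a block are bounded as in S2. Thus

$$
\sum_{i\ne j}|M_{ij}||\psi_i\psi_j|\le(k-1)\sum_iw_i|\psi_i|^2+\sum_{i\ne j}|M_{ij}||\psi_\varnothing\psi_{ij}| .
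$$

Sum this over a decomposition of $\tilde\rho$ and apply the Cauchy–Schwarz inequality:

$$
X\le(k-1)\sum_iw_i\tilde\rho_{i,i}+\sqrt X\,\Big(\sum_{i\ne j}\tilde\rho_{\varnothing,\varnothing}\,\tilde\rho_{ij,ij}\Big)^{1/2}.
$$

The first sum is at most $s+\Delta$. The second is at most $N(N-1)\Delta^2+2(N-1)\Delta$. This proves (5).

For the second claim, split the emitters into sets $A$ and $B$ and transpose $B$. Restrict the result to $|\varnothing\rangle$ and the states $|ij\rangle$ with $i\in A$, $j\in B$. This gives

$$
\begin{pmatrix}\beta&m^\dagger\\ m&H\end{pmatrix},\qquad m_{(ij)}=M_{ij},\qquad H=\beta\,T_A\otimes T_B+M_A\otimes T_B+T_A\otimes M_B^{\mathsf T}.
$$

Here $M_A,M_B$ are the diagonal blocks of $M$, and $T_A,T_B$ are the corresponding blocks of $\operatorname{diag}(q_1,\dots,q_N)$. Since $\operatorname{tr}M_A+\operatorname{tr}M_B=1$, we have $\|H\|\le\beta q^2+q$.

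A separable state has a positive partial transpose, which requires

$$
|m|^2\le\beta\|H\|\le\Delta(1+\Delta).
$$

Assigning each emitter to $A$ or $B$ at random gives $|m|^2=X/4$ on average. Hence some cut violates this condition if $X>4\Delta(1+\Delta)$. ∎

For $N=2$ and $q_1=q_2=q$, the partial transpose is positive exactly when $|M_{12}|^2\le\Delta(1+\Delta)$. For two qubits this is equivalent to separability [24], which proves the necessity stated after Theorem 2.

### S4. Collective modes of states with small blocks

Identify each emitter with the lowest two levels of an oscillator $\hat a_i$. Given orthonormal vectors $v^1,\dots,v^r\in\mathbb C^N$, define $r$ collective modes and their total occupation by

$$
A_m^\dagger=\sum_iv_i^m\hat a_i^\dagger,\qquad \hat n=\sum_mA_m^\dagger A_m .
$$

Give emitter $i$ the weight $\nu_i=\sum_m|v_i^m|^2$. The weight of a block is the sum of the weights of its emitters. For $\xi\in\mathbb C^r$, put $\zeta_i=\sum_m\xi_mv_i^m$. Then

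$$
\sum_i|\zeta_i|^2=|\xi|^2,\qquad|\zeta_i|^2\le\nu_i|\xi|^2 .
$$

**Lemma.** *Fix $r$, $1\le z<R$ and $\kappa>0$. There is an $\eta>0$, independent of $N$ and of the vectors $v^m$, such that every mixture of pure products over blocks of weight at most $\eta$ satisfies*

$$
\langle(-z)^{\hat n}\rangle\ge-\kappa\,\langle R^{\hat n}\rangle .
$$

**Proof.** By linearity, it suffices to treat pure products. Suppose a sequence of them violates the inequality, with maximal block weights $\eta\to0$. All limits below are along this sequence or a subsequence.

*Step 1: a limiting state.* Let $\theta=\ln z/\ln R<1$. The violation and Jensen's inequality give

$$
\kappa\langle R^{\hat n}\rangle\le\langle z^{\hat n}\rangle\le\langle R^{\hat n}\rangle^\theta .
$$

Hence $\langle R^{\hat n}\rangle\le K:=\kappa^{-1/(1-\theta)}$.

The $r$-mode states obeying this bound form a compact set in trace norm. The expectation $\langle(-z)^{\hat n}\rangle$ is continuous on this set, because occupations above $n_0$ contribute at most $K(z/R)^{n_0}$. The reduced states of the collective modes therefore converge to a state $\omega$ with

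$$
\langle R^{\hat n}\rangle_\omega\le K,\qquad\langle(-z)^{\hat n}\rangle_\omega\le-\kappa. \tag{S5}
$$

*Step 2: tail bounds.* Define the quadrature

$$
Q(\xi)=\sum_i(\zeta_i\hat a_i^\dagger+\zeta_i^*\hat a_i)=\sum_BQ_B(\xi),
$$

where $Q_B$ contains the terms from block $B$. For fixed $\xi$, the $Q_B$ commute and are independent real random variables.

Completing the square in normal order shows that $R^{-\hat n/2}e^{Q(\xi)}R^{-\hat n/2}$ is a displaced copy of $R^{-\hat n}$ multiplied by $e^{C_0|\xi|^2}$, where $C_0=\tfrac12+\tfrac1{R-1}$. Therefore

$$
\langle e^{Q(\xi)}\rangle\le Ke^{C_0|\xi|^2}.
$$

In particular, the mean and variance of $Q(\xi)$ are bounded along the sequence.

Put $Y_B=Q_B-\langle Q_B\rangle$ and $m_B(t)=\langle e^{tY_B}\rangle$. For fixed $\xi$, there is a constant $C$, independent of $t\in\mathbb R$ and of the sequence index, such that

$$
m_B(t)\ge1,\qquad\sum_B\ln m_B(t)\le C(1+t^2). \tag{S6}
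$$

The first inequality is Jensen's. The second follows from independence and the preceding bound.

*Step 3: light blocks become Gaussian.* The variance of $Q_B(\xi)$ is a quadratic form on $\mathbb R^{2r}$, and the traces of these forms have a bounded sum. Call a block *heavy* if its trace exceeds $\sqrt\eta$, and *light* otherwise. There are $O(\eta^{-1/2})$ heavy blocks, so their total weight is $O(\sqrt\eta)$.

A light block has $\langle Y_B^2\rangle\le\sqrt\eta\,|\xi|^2$. For fixed $t$, (S6) gives

$$
m_B(t)-1\le|t|\,\langle Y_B^2\rangle^{1/2}\langle e^{2|tY_B|}\rangle^{1/2}\to0
$$

uniformly over light blocks. Eventually, therefore, $m_B(\pm t)-1\le2\ln m_B(\pm t)$ for all of them. Using $\cosh u-1\ge u^4/24$ and (S6), we get

$$
\limsup\sum_{B\ \rm light}\langle Y_B^4\rangle\le\frac{48C(1+t^2)}{t^4}.
$$

Since $t$ is arbitrary, the left side is zero. Pass to a subsequence on which the summed variance form of the light blocks converges to $V(\xi)$. Lyapunov's central limit theorem gives

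$$
\prod_{B\ \rm light}\langle e^{iY_B(\xi)}\rangle\to e^{-V(\xi)/2}.
$$

The summed quadratures of the light blocks obey the canonical commutation relations up to $O(\sqrt\eta)$. Hence $V$ satisfies the uncertainty relation, and $e^{-V/2}$ is the characteristic function of a Gaussian quantum state.

*Step 4: heavy blocks become classical noise.* Antinormal ordering gives

$$
\prod_{B\ \rm heavy}\langle e^{iQ_B(\xi)}\rangle=\exp\Big(\tfrac12\sum_{i\ \rm heavy}|\zeta_i|^2\Big)\,\phi(\xi).
$$

Here $\phi$ is the characteristic function of a linear image of the Husimi distribution of the heavy oscillators, which is a classical probability distribution. The exponential factor tends to one. Absorb the means of the light blocks into $\phi$ as a translation. Then

$$
\phi(\xi)\to e^{V(\xi)/2}\langle e^{iQ(\xi)}\rangle_\omega
$$

pointwise. The limit is continuous, so by Lévy's continuity theorem it is a classical characteristic function. Thus $\omega$ is a Gaussian state subjected to a random displacement. It is therefore a mixture of pure Gaussian states.

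*Step 5: contradiction.* By (S5), almost every pure state $\psi$ in this mixture has finite $\langle z^{\hat n}\rangle$. Its Bargmann function is the exponential of a quadratic polynomial, and $z^{\hat n/2}$ only rescales the argument of this function. Hence $z^{\hat n/2}\psi$ is again a normalizable Gaussian vector.

Its parity expectation equals $\langle\psi|(-z)^{\hat n}|\psi\rangle$. This is positive, being a positive multiple of a Gaussian Wigner function at the origin. The average over the mixture converges absolutely and gives $\langle(-z)^{\hat n}\rangle_\omega\ge0$, contradicting (S5). ∎

### S5. Proof of Theorem 3(a)

The hypothesis and (2) imply

$$
\operatorname{tr}M^2\ge X-s=\frac{g-1}{(1-b)^2}\ge4\Delta^2+\gamma. \tag{S7}
$$

In particular, $\gamma\le1$ and $\Delta<1/2$. Also $g-1\le X-s\le1-2s$, which proves $N_{\rm eff}\ge2/(2-g)$.

Suppose no constant $c$ exists. Then there is a sequence of ensembles satisfying (S7) with $Ds\to0$. We show that it violates the Lemma.

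*Step 1: choice of filter and modes.* Fix

$$
x=\gamma/20,\qquad\lambda=1/x-1,\qquad R=1+\lambda,\qquad z=\lambda-1 .
$$

Apply (S3) with $y=x/q$. This gives a state $\rho'$ of the form (1) with the same $M$ and the same depth. Its flipped populations are $x_i\le x$, and its ratio of false to true clicks is $\varepsilon=\Delta/x$.

Define $M'_{ij}=\sqrt{(1-x_i)(1-x_j)}\,M_{ij}$. Take $v^1,\dots,v^r$ to be the orthonormal eigenvectors of $M'$ with eigenvalues at least $x$, and let $L$ be the diagonal matrix of these eigenvalues. Then $r\le1/x$. The squares of the discarded eigenvalues sum to at most $x$, so

$$
(\operatorname{tr}L)^2\ge\operatorname{tr}L^2\ge(1-x)^2\operatorname{tr}M^2-x>0. \tag{S8}
$$

The projector onto the chosen eigenvectors is at most $M'/x$, so $\nu_i\le w_i/x$. By the Cauchy–Schwarz inequality, every block of at most $D$ emitters has weight at most $\sqrt{Ds}/x$, which tends to zero.

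Let $\Theta$ be the $r\times r$ matrix defined by $\xi^\dagger\Theta\xi=\sum_ix_i|\zeta_i|^2$. It satisfies $0\le\Theta\le x$. Pass to a subsequence on which $r$ is constant and $L$, $\Theta$, $\Delta$ converge.

*Step 2: an exact generating function.* Normal ordering gives

$$
\langle(1\pm\lambda)^{\hat n}\rangle=\int\frac{d^{2r}\xi}{(\pi\lambda)^r}\,e^{-|\xi|^2/\lambda}\chi_\pm(\xi),\qquad\chi_\pm=\Big\langle\prod_ie^{\zeta_i\hat a_i^\dagger}e^{\pm\zeta_i^*\hat a_i}\Big\rangle. \tag{S9}
$$

On the two levels of emitter $i$, the $i$th factor acts as $(1+\zeta_ia_i^\dagger)(1\pm\zeta_i^*a_i)$. Its traces against four single-emitter operators are:

- $h_i=1\pm x_i|\zeta_i|^2$ for the initial state of the emitter;
- $h_i\pm(1-x_i)|\zeta_i|^2$ for $|1\rangle\langle1|$;
- $\pm\zeta_i^*$ for $|1\rangle\langle0|$;
- $\zeta_i$ for $|0\rangle\langle1|$.

Inserting these into $\rho'$ yields

$$
(1+\varepsilon)\chi_\pm=(1+\varepsilon)\prod_lh_l\;\pm\sum_{ij}\zeta_i^*M'_{ij}\zeta_j\prod_{l\notin\{i,j\}}h_l. \tag{S10}
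$$

By (S1), $\sum_{ij}|\zeta_iM'_{ij}\zeta_j|\le(\sum_i\sqrt{w_i}|\zeta_i|)^2\le|\xi|^2$. Consequently,

$$
|\chi_\pm(\xi)|\le(1+|\xi|^2)\,e^{x|\xi|^2}. \tag{S11}
$$

Since $1/\lambda=x/(1-x)>x$, this bound is integrable in (S9). Thus $\langle R^{\hat n}\rangle\le K'$ for a constant $K'$ independent of the sequence index.

*Step 3: negativity.* We have $\max_i\nu_i\to0$. For the lower sign, every product in (S10) therefore tends to $e^{-\xi^\dagger\Theta\xi}$, uniformly in the omitted indices. Hence

$$
\chi_-(\xi)\to e^{-\xi^\dagger\Theta\xi}\Big(1-\frac{\xi^\dagger L\xi}{1+\varepsilon}\Big).
$$

Dominated convergence, justified by (S11), and Gaussian integration give

$$
\langle(-z)^{\hat n}\rangle\to\frac{1+\varepsilon-\operatorname{tr}\big[L(\Theta+1/\lambda)^{-1}\big]}{(1+\varepsilon)\det(1+\lambda\Theta)}. \tag{S12}
$$

Because $\Theta+1/\lambda\le2x/(1-x)$, the numerator is at most

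$$
\frac{2(x+\Delta)-(1-x)\operatorname{tr}L}{2x}.
$$

Equations (S7) and (S8), with $\operatorname{tr}M^2\le1$, $\Delta\le1/2$ and $x\le1/20$, give

$$
(1-x)^2(\operatorname{tr}L)^2\ge4\Delta^2+\gamma-5x,\qquad4(x+\Delta)^2\le4\Delta^2+5x .
$$

The first quantity exceeds the second by at least $\gamma-10x=\gamma/2$. The limit in (S12) is therefore a strictly negative number $-a$.

Now apply the Lemma with $\kappa=a/(2K')$. The block weights tend to zero, so eventually $\langle(-z)^{\hat n}\rangle\ge-a/2$. This is a contradiction. ∎

### S6. Proof of Theorem 3(b) and Equation (7)

For $q_i=q>0$, (S2) becomes

$$
\tilde\rho=q^{-1}\,T^{1/2}\Big(\Delta+\sum_{ij}M_{ij}a_i^\dagger a_j\Big)T^{1/2}.
$$

It suffices to show that the operator in parentheses is a sum of positive product operators.

For any vector $f$, put $J^\dagger=\sum_if_ia_i^\dagger$. Using $[a_i^\dagger,a_i]=2a_i^\dagger a_i-1$, we find

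$$
J^\dagger J+\frac{|f|^2}{2}=\Big(\frac{J+J^\dagger}{2}\Big)^2+\Big(\frac{J-J^\dagger}{2i}\Big)^2+\sum_i|f_i|^2a_i^\dagger a_i. \tag{S13}
$$

Each squared operator is the square of a sum of single-emitter Hermitian operators. It is therefore nonnegative and diagonal in a product basis, and so is the last term. Thus (S13) is fully separable.

Write $M=\sum_fff^\dagger$, where $\sum_f|f|^2=1$. Summing (S13) proves full separability for every $M$ when $\Delta\ge1/2$.

Next take $M=ff^\dagger+(1-v)\mathbb 1/N$ with $f_i=\sqrt{v/N}$. The diagonal part contributes a separable operator and $|f|^2=v$. Hence $\rho$ is fully separable whenever $\Delta\ge v/2$. For this family, (2) gives

$$
g=1+(1-b)^2\Big(v^2-\frac{1+v^2}{N}\Big).
$$

Choosing $v=2\Delta$ yields a fully separable state with $g\ge1+4q^2b^2-2/N$, which completes (b).

For fixed $v>2\Delta$, the hypothesis of (a) holds with a fixed $\gamma>0$ for all large $N$. Then $cN\le D\le N$, which proves (7). ∎

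### S7. Finite time resolution

Suppose that between the two clicks each emitter evolves independently under a phase-covariant channel that preserves its initial state. After a delay $t$, the operator $|1\rangle\langle0|_i$ is multiplied by a factor $f_i(t)$ with $|f_i(t)|\le1$. Let $g_i(t)$ be the autocorrelation of emitter $i$ alone, without background. Evaluating the second click on (1) gives

$$
g^{(2)}(t)=1+(1-b)^2\Big[\sum_{i\ne j}|M_{ij}|^2f_i(t)f_j(t)^*-s+\sum_iw_i^2g_i(t)\Big].
$$

If each $g_i$ averages to at most $\alpha\le1$ over the coincidence window, the measured value $\bar g$ satisfies

$$
\bar g\le1+(1-b)^2\,[X-(1-\alpha)s].
$$

For $b=0$ and $D\le k$ with $k\ge2$, (S1) and (S4) then give

$$
\bar g\le\min\{1+(k-2+\alpha)s,\;2-(2-\alpha)s\}\le2-\frac{2-\alpha}{k}.
$$

For general $b$, we have $\operatorname{tr}M^2\ge X\ge(\bar g-1)/(1-b)^2$. The proof of $D\ge cN_{\rm eff}$ uses $g$ only through this lower bound on $\operatorname{tr}M^2$, so it also holds with $\bar g$ in place of $g$.
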